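\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\gr}{\operatorname{gr}}

\title{A CLASSIFICATION OF GENERALIZED HARISH-CHANDRA MODULES FOR FINITARY LIE ALGEBRAS}
\author{Claude}
\date{Autonomous unpublished manuscript}
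\begin{document}
\maketitle

\begin{abstract}
Let $\fg$ be $gl(\infty)$, $so(\infty)$ or $sp(\infty)$, and let $\fk$ be the sum of a finite dimensional reductive in $\fg$ subalgebra and its centralizer. We classify the simple $(\fg,\fk)$-modules of finite type which satisfy the large annihilator condition. The parameters are a partition and a $\cD$-module on a finite dimensional isotropic Grassmannian. For symmetric pairs the list is explicit: finite type is automatic, and the cohomological induction of Penkov and Zuckerman produces every simple module. For $gl(\infty)$ and $so(\infty)$ no strict module on this list is unitarizable. For $gl(\infty)$ we also determine which $\fk$ admit a strict simple module of finite type in this class.
\end{abstract}
(2020 MSC): Primary 17B10, 17B65, Secondary 14F10

\section{Introduction}

Penkov and Zuckerman \cite{PZ1} extended cohomological induction to a locally reductive Lie algebra $\fg$ and a subalgebra $\fk=\fk_1+C_\fg(\fk_1)$, where $\fk_1$ is finite dimensional and reductive in $\fg$. Among the subquotients of their modules $A(\fp,E)$ they found simple $(\fg,\fk)$-modules of finite type. They asked whether these modules are unitarizable, and which subalgebras $\fk$ have a strict simple module of finite type. Behind both questions stands the classification problem, which is the main open problem of the theory already for finite dimensional $\fg$, see \cite{PZ2}.

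We study these problems for $gl(\infty)$, $sl(\infty)$, $so(\infty)$ and $sp(\infty)$. Some restriction on the modules is needed, because for $\fk=\fg$ every simple integrable module has finite type. We impose the large annihilator condition of \cite{DPS}, and call the resulting modules \emph{tame}. The modules built from tensor representations in \cite[Section 5]{PZ1} are tame.

Our first step is a form of Howe duality which describes all simple tame modules through Weyl algebras in finitely many variables (Theorem \ref{dual}). From it we derive the main result, Theorem \ref{main}. For every $\fk$ as above, it puts the simple tame $(\fg,\fk)$-modules of finite type in bijection with triples $(d,\cN,\mu)$. Here $\mu$ is a partition, and $\cN$ is a simple equivariant $\cD$-module on the isotropic $d$-frames in a fixed finite dimensional space, subject to a finiteness condition. No genericity assumption is made.

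For the symmetric pairs of \cite{PZ1} the parameters become explicit (Theorem \ref{sym}). We prove an analog of Harish-Chandra's admissibility theorem, and we show that every simple tame module is a distinguished subquotient of exactly one standard module $A(\fp,E)$. Thus cohomological induction from finite dimensional and tensor modules is exhaustive, in contrast with finite rank, where principal series are needed as well. We also prove that the strict modules are never unitarizable for $gl(\infty)$ and $so(\infty)$, while some are for $sp(\infty)$. Finally, Theorem \ref{strict} answers the second question of \cite{PZ1} for tame $gl(\infty)$-modules. The criterion for $gl(n)$ in \cite{PSZ} turns out to need an additional condition.

The closest earlier classifications concern the integrable tame modules \cite{DPS}, the simple objects of the large annihilator category $\cO$ \cite{PS}, and the bounded weight modules \cite{GP}. The admissible \emph{unitary} representations of the symmetric pairs considered here were described by Olshanski \cite{O}. Our method uses Howe's dual pairs \cite{Ho}, whose relation to rings of differential operators is studied in \cite{LS}. Weyl algebras were applied to ideals of $U(sl(\infty))$ in \cite{PP}. The stratification by rank, with sheaves on Grassmannians as invariants, has a commutative model in the work of Sam and Snowden \cite{SS}. The construction in Section 5 adapts an idea of \cite{PSZ}.

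We do not treat non-tame modules or the diagonal Lie algebras of \cite{PZ1}. For a non-symmetric $\fk$ the parameter $\cN$ lives on a finite dimensional variety, but we do not enumerate its values. Our unitarity result is a necessary condition, and it does not decide every case.

\section{Preliminaries}

\subsection{Conventions}
The ground field is $\CC$. Let $V=V_0\oplus W$ carry a nondegenerate symmetric or alternating form. Here $V_0$ is finite dimensional, $W=L_1\oplus L_2\oplus\dots$ is a sum of hyperbolic planes, and all summands are orthogonal. Put
$$W_N=L_1\oplus\dots\oplus L_N,\qquad W^N=L_{N+1}\oplus L_{N+2}\oplus\dots,\qquad V_N=V_0\oplus W_N .$$
For a nondegenerate $V'\subset V$, let $\fg(V')$ be the span of the operators $v\wedge w: u\mapsto (w,u)v-(u,v)w$ with $v,w\in V'$. This defines the \emph{orthogonal} and \emph{symplectic} cases.

In the \emph{linear} case the form is symmetric, $V=V^+\oplus V^-$ with $V^\pm$ isotropic, and we use only the $v\wedge w$ with $v\in V^+$, $w\in V^-$. Then $\fg(V)\simeq gl(\infty)$. In this case all subspaces and auxiliary spaces are graded in the same way, vectors are homogeneous, and $\Hom$ and $GL$ refer to graded maps. Dimensions and partitions are pairs, compared componentwise. Schur functors, determinants and Grassmannians are products of two factors. With these conventions one proof covers the three cases.

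We write $\fg=\fg(V)$, $\fg_N=\fg(V_N)$, $\fc=\fg(W)$ and $\fc_N=\fg(W^N)$. We fix a subalgebra $\fk_0$ reductive in $\fg_0$, and put
$$\fk=\fk_0\oplus\fc,\qquad \fk_N=\fk\cap\fg_N .$$
Every subalgebra $\fk_1+C_\fg(\fk_1)$ has this form, with $V_0=\fk_1V$. For a finite dimensional space $R$, let $\sQ(R)$ be $S^2R$, $\Lambda^2R$ or $R^+\otimes R^-$ in the orthogonal, symplectic or linear case.

\subsection{Tensor modules}
For a partition $\nu$, let $T_\nu(V')$ be the space of traceless tensors in the Schur functor $S_\nu V'$. The $\fc$-modules $T_\nu(W)$ are simple and pairwise non-isomorphic, and $T_\nu(W)$ is the socle of $S_\nu W$, see \cite{PSt}. We write $\nu^{>d}=(\nu_{d+1},\nu_{d+2},\dots)$, and $(k^d,\mu)$ denotes $\mu$ preceded by $d$ parts equal to $k$.

Let $N$ be large with respect to $\dim R$. Separation of variables \cite{Ho,HTW} says that $\CC[\Hom(R,W_N)]$ is free over the algebra $S(\sQ(R))$ generated by the functions $x\mapsto (xa,xa')$, and that
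\begin{equation}\label{sep}
S(\Hom(R,W_N))\simeq S(\sQ(R^*))\otimes\bigoplus_{\ell(\nu)\le\dim R}S_\nu R^*\otimes T_\nu(W_N).
\end{equation}
The $\fg(W_N)$-modules $T_\nu(W_N)$ in this sum are simple and distinct.

\begin{lemma}\label{branch}
Let $\dim X=d$, let $V'\subset V_0$ be nondegenerate, and let $N$ be large with respect to $d$ and $\ell(\mu)$. The multiplicity space of $T_\nu(W_N)$ in $S(\Hom(X,W_N))\otimes T_\mu(V'\oplus W_N)$ is zero unless $\nu^{>d}\subset\mu$. For $\nu=(k^d,\mu)$ it is $(\det X^*)^k\otimes S(\sQ(X^*))$, with trivial action of $\fg(V')$.
\end{lemma}

\begin{proof}
The module $T_\mu(V'\oplus W_N)$ restricts to a sum of $T_\kappa(W_N)$ with $\kappa\subset\mu$. The term $\kappa=\mu$ occurs once, with trivial action of $\fg(V')$. By (\ref{sep}) it remains to decompose $T_\alpha\otimes T_\kappa$ for $\ell(\alpha)\le d$.

By the stable tensor product rule \cite{HTW}, the multiplicity of $T_\nu$ is a sum of Littlewood--Richardson coefficients $c^\nu_{\alpha'\kappa'}$ with $\alpha'\subset\alpha$, $\kappa'\subset\kappa$ and $|\alpha|-|\alpha'|=|\kappa|-|\kappa'|$. The pair $(\alpha,\kappa)$ occurs once. A nonzero term has $\nu^{>d}\subset\kappa'$. If $\nu=(k^d,\mu)$, this forces $\kappa'=\kappa=\mu$ and $\alpha'=\alpha$. All columns of $\nu/\mu$ then have length $d$, so $c^\nu_{\alpha\mu}$ is $1$ for $\alpha=(k^d)$ and $0$ otherwise.
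\end{proof}

\subsection{Tame $(\fg,\fk)$-modules}
We use the terminology of \cite{PZ1}. The elements acting locally finitely on a $\fg$-module $M$ form the Fernando--Kac subalgebra $\fg[M]$. One calls $M$ a \emph{$(\fg,\fk)$-module} if $\fk\subset\fg[M]$, and \emph{strict} if $\fk=\fg[M]$. It has \emph{finite type} if its finitely generated $\fk$-submodules have finite length and each simple $\fk$-module has bounded multiplicity in them.

We call $M$ \emph{tame} if $\fc\subset\fg[M]$ and every vector is killed by some $\fc_N$. A tame $sl(\infty)$-module extends uniquely to a tame $gl(\infty)$-module: let $E_{ii}$ act on a given vector as $E_{ii}-E_{jj}$ with $j\gg0$. So our results apply to $sl(\infty)$ too.

\subsection{Equivariant modules}
Let an algebraic group $G$ act on an algebra $\mathcal A$, the derivative of the action being given by an equivariant homomorphism $\iota:\operatorname{Lie}G\to\mathcal A$. An \emph{equivariant module} is an $\mathcal A$-module with a compatible rational $G$-action. We do not require the derivative $\dot\xi$ of this action to equal $\iota(\xi)$. The differences
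$$\gamma(\xi)=\dot\xi-\iota(\xi)$$
give an action of $\operatorname{Lie}G$ which commutes with $\mathcal A$. Submodules and simplicity are always meant equivariantly. The same terms apply to $\cD$-modules, by which we mean quasi-coherent right modules. We need two standard facts \cite{HTT,BB2}, which also hold for twisted $\cD$-modules.

\medskip\noindent
(D1) Let $Z\subset Y$ be a closed embedding of smooth varieties. Passing from $\cF$ to the subsheaf $\cF_0$ killed by the ideal of $Z$ is an equivalence between $\cD_Y$-modules supported on $Z$ and $\cD_Z$-modules. The sheaf $\cF$ has an increasing filtration with quotients $\cF_0\otimes S^j(N_Z)$, where $N_Z$ is the normal bundle.

\medskip\noindent
(D2) Let a closed subgroup $H\subset G$ act on a smooth variety $F$. Restricting $\cO$-modules from $G\times^HF$ to $F$ identifies $G$-equivariant $\cD$-modules with certain $H$-equivariant $\cD_F$-modules carrying a commuting action of $\operatorname{Lie}G$. This action is induced by $\gamma$. The condition is that on $\operatorname{Lie}H$ it agrees, up to a fixed character, with the operators $\gamma$ of the $H$-equivariant $\cD_F$-module.

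\subsection{Weyl algebras}
Fix a finite dimensional space $R\ne0$. For finite dimensional nondegenerate $V'$, let $\cW(V')$ be the algebra of differential operators on $\Hom(R,V')$. It is generated by the linear functions $x_{v,a}:x\mapsto(v,xa)$ and the constant vector fields $\partial_{v,b}$, where $v\in V'$, $a\in R$, $b\in R^*$. For infinite dimensional $V'$ we take the union. Put $\cW=\cW(V)$ and $\cW_0=\cW(V_0)$. We view $\cW_0$-modules as $\cD$-modules on $\Hom(R,V_0)$ through the anti-automorphism $x\mapsto x$, $\partial\mapsto-\partial$.

The generators span $V\otimes\hat R$, where $\hat R=R\oplus R^*$. The group $G'$ of Howe's dual pair acts on $\hat R$, and hence on $\cW$. It is symplectic, orthogonal or general linear when $\fg$ is orthogonal, symplectic or linear, respectively. Let $P=GL(R)\ltimes Q$ be the stabilizer of $R$. The Lie algebra $\fq$ of $Q$ is $\sQ(R)$.

For finite dimensional $V'$, the action of $\fg'=\operatorname{Lie}G'$ is given by a homomorphism $\iota:\fg'\to\cW(V')$. For $q\in\fq$, the element $q_{V'}=\iota(q)$ is a combination of the functions $(xa,xa')$. We map $\fg$ to $\cW$ by vector fields, with the derivatives written on the left:
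\begin{equation}\label{vf}
v\wedge w\longmapsto\sum_l\big(\pm\partial_{v,b_l}x_{w,a_l}\pm\partial_{w,b_l}x_{v,a_l}\big).
\end{equation}
Here $a_l$ and $b_l$ are dual bases. By \cite{Ho}, $\cW^{G'}$ is the image of $U(\fg)$, and the invariants of the isometry group of $V_0$ in $\cW_0$ form the image of $U(\fg')$.

Let $\Delta(V')=\cW(V')/\sum\cW(V')x_{v,a}\simeq S(\Hom(R,V'))$, with generator $\delta$. It is $P$-equivariant, and $\delta$ is fixed by $P$ and killed by $\fg(V')$.

\section{The Classification}

For a $P$-equivariant $\cW_0$-module $\cF$ define the $\fg$-module
$$\Theta(\cF)=(\cF\otimes\Delta(W))^P .$$

\begin{theo}\label{dual}
(a) The functor $\Theta$ is exact and its values are tame. For $N$ large with respect to $\dim R$,
\begin{equation}\label{mult}
\Theta(\cF)^{\fc_N}\simeq\bigoplus_\nu\Hom_{GL(R)}(S_\nu R,\cF)\otimes T_\nu(W_N).
\end{equation}
If $\fk_0$ acts locally finitely on $\cF$, then $\Theta(\cF)$ is a union of $\fk$-modules of finite length. The multiplicity of $\sigma\boxtimes T_\nu(W)$ in it is the multiplicity of $\sigma$ in $\Hom_{GL(R)}(S_\nu R,\cF)$.

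(b) Every submodule of $\Theta(\cF)$ is $\Theta(\cF')$ for a submodule $\cF'\subset\cF$. If $\cF$ is simple and $\Theta(\cF)\neq0$, then $\Theta(\cF)$ is simple and determines $\cF$.

(c) Let $M$ be a finitely generated tame module. For all sufficiently large $R$ we have $M\simeq\Theta(\cF)$, where $M$ generates $\cF\otimes\Delta(W)$ over $\cW$. If $M$ is simple, $\cF$ can be chosen simple.
\end{theo}

Let $\mathcal C$ be the category of $P$-equivariant $\cW$-modules in which each vector is killed by all $x_{w,a}$ with $w\in W^N$, for some $N$. It contains $\cP_N=\cW(V_N)\otimes\Delta(W^N)$, whose generator $1\otimes\delta$ we denote by $1_N$.

\begin{lemma}\label{key}
The map $U(\fg)/U(\fg)\fc_N\to\cP_N^P$, $u\mapsto u1_N$, is surjective. It is bijective if $\dim R\ge\dim V_N$.
\end{lemma}

\begin{proof}
Filter by total degree, so that $\gr\cP_N=S(V_N\otimes\hat R)\otimes S(W^N\otimes\hat R/R)$. Let $G^\circ$ be the identity component of $G'$. By the Borel--Weil theorem, $\operatorname{Ind}_P^{G^\circ}S_\alpha(\hat R/R)$ is simple or zero, so $S_\alpha\hat R$ maps onto it. By the Cauchy formula, $S(V\otimes\hat R)$ maps onto $\operatorname{Ind}_P^{G^\circ}\gr\cP_N$. Taking $G^\circ$-invariants and using induction on the degree, we get $\cP_N^P=\cW^{G^\circ}1_N$. This proves surjectivity when $G'$ is connected.

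Otherwise $G'=O(2r)$, where $r=\dim R$. Choose a nondegenerate $W'\subset W^N$ of dimension $2r$. Let $D\in\cW(W')$ be the image of the Pfaffian central element of $U(so(2r))$. It transforms under $G'$ by the determinant. The vector $\delta\in\Delta(W')$ is a highest weight vector for $so(2r)$ of weight $(-r,\dots,-r)$. Adding $\rho$ gives $(-1,\dots,-r)$, so $D1_N=c1_N$ with $c\neq0$. If $u\in\cW$ transforms by the determinant, then $u1_N=c^{-1}uD1_N$ and $uD\in\cW^{G'}$. This proves surjectivity in the remaining case.

Finally, suppose there is a surjection $x:R\to V_N$. Evaluate the symbols of (\ref{vf}) at this $x$, with arbitrary values of the symbols of the $\partial_{v,b}$. We obtain every linear form on $\fg/\fc_N$. Hence $S(\fg/\fc_N)\to\gr\cP_N$ is injective.
\end{proof}

\begin{lemma}\label{nil}
Let $\cG\in\mathcal C$ be generated by $M=\cG^P$, and let $v\in V$. If $v\wedge W^N\subset\fg[M]$ for some $N$, then all $x_{v,a}$ are locally nilpotent on $\cG$. Conversely, if $v\in V_0$ is isotropic and all $x_{u,a}$ with $u\in\CC v+W$ are locally nilpotent, then $v\wedge W\subset\fg[M]$.
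\end{lemma}

\begin{proof}
Since $\fg$ acts locally finitely on $\cW$, we have $\fg[\cG]=\fg[M]$. Given $m\in\cG$, choose $N'\geq N$ such that $v\in V_{N'}$ and the $x_{w,a}$ with $w\in W^{N'}$ kill $m$. Take an isotropic $e\in W^{N'}$. Then
$$(v\wedge e)^jm=\Big(\pm\sum_l x_{v,a_l}\partial_{e,b_l}\Big)^jm .$$
The operators $\partial_{e,b}$ act freely on $\cW(V_{N'})m$. So local finiteness forces all monomials of high degree in the $x_{v,a}$ to kill $m$. For the converse, if $e\in W$ is isotropic, then (\ref{vf}) writes $v\wedge e$ as a sum of commuting locally nilpotent operators.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dual}]
(a) The module $\Delta(W_N)$ is the graded dual of $\CC[\Hom(R,W_N)]$. For large $N$, separation of variables therefore gives
$$\Delta(W_N)\simeq\operatorname{Ind}_{GL(R)}^P\Big(\bigoplus_\nu S_\nu R^*\otimes T_\nu(W_N)\Big).$$
So its tensor product with any rational $P$-module has no higher $P$-cohomology. Since $\Delta(W)^{\fc_N}=\Delta(W_N)$, we get exactness and (\ref{mult}).

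For a simple rational $P$-module $S_\nu R$, the same formula for $\Theta$ gives $T_\nu(W)$ if $\nu$ is a partition, and $0$ otherwise. Exhausting $\cF$ by finite dimensional $\fk_0\times P$-modules gives the multiplicities. Tameness is clear.

(b) Any $\cG\in\mathcal C$ is a union of submodules $\cG_N\otimes\Delta(W^N)$, where $\cG_N$ is the common kernel of the $x_{w,a}$, $w\in W^N$. As in (a), taking $P$-invariants is exact on $\mathcal C$.

Let $M'\subset\cG^P$ be a $\fg$-submodule. Each vector of $M'$ is the image of some $1_N$ under a morphism $\cP_N\to\cG$. Exactness and Lemma \ref{key} give
\begin{equation}\label{sub}
(\cW M')^P=M' .
\end{equation}
Submodules of $\cF\otimes\Delta(W)$ have the form $\cF'\otimes\Delta(W)$, which proves the first claim and the simplicity. Suppose $\cF_1,\cF_2$ are simple and $\Theta(\cF_1)\simeq\Theta(\cF_2)\neq0$. The graph of this isomorphism is $\Theta(\cF')$ for a proper submodule $\cF'\subset\cF_1\oplus\cF_2$, and $\cF'$ is the graph of an isomorphism.

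(c) Let $\fc_N$ kill a finite set of generators of $M$, and let $\dim R\geq\dim V_N$. By Lemma \ref{key}, $M=(\cP_N^P)^n/J$ for some $n$ and $J$. By (\ref{sub}), $\cG=\cP_N^n/\cW J$ has $\cG^P=M$. Lemma \ref{nil} shows that the $x_{w,a}$, $w\in W$, are locally nilpotent on $\cG$. Hence $\cG=\cF\otimes\Delta(W)$. If $M$ is simple, replace the finitely generated module $\cF$ by a simple quotient. The kernel does not contain the generating subspace $M$, so $\Theta$ kills it.
\end{proof}

We now introduce the parameters. Let $F_d$ be the variety of injective maps $\CC^d\to V_0$, let $Gr_d=F_d/GL_d$, and let $I_d\subset Gr_d$ be the variety of isotropic subspaces. A \emph{parameter} is a triple $(d,\cN,\mu)$, where $\mu$ is a partition and $\cN$ is a simple $GL_d$-equivariant $\cD$-module on $F_d$ supported over $I_d$. Let $\cN_0\subset\cN$ be the subsheaf killed by the ideal of the isotropic frames. Put
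$$\cN[k]=\Hom_{GL_d}({\det}^k,\Gamma(F_d,\cN)),$$
and define $\cN_0[k]$ likewise. These $\fg_0$-modules are the sections of the $k$-th twists of the sheaves on $Gr_d$ to which $\cN$ and $\cN_0$ descend. In particular they are nonzero for $k\gg0$. We call the parameter \emph{admissible} if $\cN[k]$ is a $(\fg_0,\fk_0)$-module of finite type for all $k\gg0$.

The next theorem is the central result of the paper.

\begin{theo}\label{main}
The simple tame $(\fg,\fk)$-modules of finite type are in canonical bijection with the isomorphism classes of admissible parameters. The module $M=M(d,\cN,\mu)$ has the following properties.

(a) If $T_\nu(W)$ is a $\fc$-subquotient of $M$, then $\nu^{>d}\subset\mu$.

(b) For $k\gg0$, the multiplicity of $\sigma\boxtimes T_{(k^d,\mu)}(W)$ in $M$ is the multiplicity of $\sigma$ in $\cN[k]$, and $\Hom_\fc(T_{(k^d,\mu)}(W),M)\simeq\cN_0[k]$.

(c) We have $\fg[M]=(\fg[M]\cap\fg_0)\oplus(V_1\wedge W)\oplus\fc$ for a subspace $V_1\subset V_0$. It is orthogonal to all subspaces in the support of $\cN$, and contains every isotropic vector with this property.
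\end{theo}

Call a $P$-equivariant $\cW_0$-module \emph{isotropic} if $\gamma(\fq)=0$. Equivalently, it is a $GL(R)$-equivariant module on which the functions $q_{V_0}$ are locally nilpotent, with $Q$ acting by their exponentials.

\begin{lemma}\label{fin}
Let $\cF$ be simple, and suppose that some simple finite dimensional $\fk_0\times GL(R)$-module occurs in $\cF$ with finite nonzero multiplicity. Then $\cF$ is isotropic, and it is a direct sum of finite dimensional $\fk_0\times GL(R)$-isotypic components.
\end{lemma}

\begin{proof}
The sum of the simple finite dimensional $\fk_0$-submodules is a submodule, so it equals $\cF$. Let $\cF[\sigma]\ne0$ be a finite dimensional isotypic component.

The Euler operator $\theta\in\cW_0$ commutes with $\fk_0$ and $GL(R)$, so it has an eigenvector in $\cF[\sigma]$. The $\theta$-finite vectors are stable under $\cW_0$, $GL(R)$ and $\dot q=q_{V_0}+\gamma(q)$. Hence $\theta$ is locally finite on $\cF$. Now $q_{V_0}$ raises generalized eigenvalues of $\theta$ by $2$, while $\gamma(q)$ preserves them. As $\dot q$ is locally nilpotent, so is $\gamma(q)$. The common kernel of the commuting operators $\gamma(q)$ is thus a nonzero submodule, and $\cF$ is isotropic.

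It follows that $\cF=\cW_0\cF[\sigma]$. Any other isotypic component therefore lies in $B\cF[\sigma]$, where $B$ is a finite sum of isotypic components of $\cW_0$. By Hilbert's theorem, applied to the algebraic hull of $\fk_0$, $B$ is a finitely generated right module over the invariants of $\fk_0\times GL(R)$ in $\cW_0$. These invariants preserve $\cF[\sigma]$, so $B\cF[\sigma]$ is finite dimensional.
\end{proof}

\begin{lemma}\label{strata}
Simple isotropic modules $\cF$ are in bijection with triples $(d,\cN,\mu)$. Here $d\le\dim R$, the module $\cN$ is as in a parameter, and $\mu$ is a non-increasing sequence of $\dim R-d$ integers. Moreover:

(i) if $S_\nu R$ occurs in $\cF$, then $\nu^{>d}\le\mu$ termwise;

(ii) for $\nu=(k^d,\mu)$ and $k\gg0$,
$$\Hom_{GL(R)}(S_\nu R,\cF)=\cN[k],\qquad \Hom_{GL(R)}(S_\nu R,\cF^Q)=\cN_0[k].$$
\end{lemma}

\begin{proof}
Let $Y=\Hom(R,V_0)$. Let $Y^\circ$ be the open set of maps of rank at least $d$, and $Y_d\subset Y^\circ$ the closed set of maps of rank $d$.

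\emph{Modules on a stratum.} Write $R=R'\oplus R''$ with $R'=\CC^d$, and let $H\subset GL(R)$ be the stabilizer of $R''$. Then $Y_d=GL(R)\times^HF_d$. By (D1) and (D2), an equivariant module $\cF^\circ$ on $Y^\circ$ supported on $Y_d$ corresponds to an $H$-equivariant $\cD_{F_d}\otimes U(gl(R))$-module $\cG$.

The group $GL(R'')$ and the unipotent radical $H_u$ act trivially on $F_d$. So, up to a character, their actions integrate those of $\gamma$. Grade $\cG$ by the center of $GL(R'')$. Then $\operatorname{Lie}H_u$ is locally nilpotent and raises the degree by one.

The usual highest weight argument now applies. If $\cG$ is simple, it is generated by any nonzero graded piece of $\cG^{H_u}$. Hence it has a top piece, which is simple and so of the form $\cN\boxtimes S_\mu R''$. Conversely, the generalized Verma module generated by $\cN\boxtimes S_\mu R''$ has a unique simple quotient. The module $\cF^\circ$ is isotropic exactly when $\cN$ is supported over $I_d$.

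\emph{Their $GL(R)$-types.} Let $\cF^\circ$ be simple and isotropic, and put $\cF_*=\Gamma(Y^\circ,\cF^\circ)$. The normal space to $Y_d$ at a point of $F_d$ with image $X$ is $\Hom(R'',V_0/X)$. It is a multiple of $R''^*$, and so is the nilradical opposite to $\operatorname{Lie}H_u$. Thus every $GL(R'')$-type of $\cG\otimes S(N_{Y_d})$ is termwise at most $\mu$, with equality only on the top piece of $\cG$.

As an $H$-module, $S_\nu R$ is generated by $S_{(\nu_1,\dots,\nu_d)}R'\otimes S_{\nu^{>d}}R''$, and this is also its quotient of $H_u$-coinvariants. Frobenius reciprocity and the filtration of (D1) give (i) for $\cF_*$. They also give the first equality of (ii) for $\cF_*$. The second follows because the functions $(xa,xa')$ with $a\in R''$ vanish on $F_d$.

\emph{Extension to $Y$.} A simple isotropic $\cF$ has irreducible support, since the sections supported on one component form a submodule. Let $d$ be the generic rank on this support. Then $\cF^\circ=\cF|_{Y^\circ}$ is simple and supported on $Y_d$, and $\cF\subset\cF_*$. In particular (i) holds for every simple isotropic module.

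Conversely, start with a simple isotropic $\cF^\circ$. By Dixmier's form of Schur's lemma, the center of $U(gl(R))$ acts on it through $\gamma$ by a character $\chi$. It acts on $\cF_*$ by the same character. Consider a simple subquotient of $\cF_*$ supported outside $Y^\circ$, with data $(d',\cN',\mu')$. Then $d'\not\geq d$. Up to a fixed shift, the entries of $\mu'$ are among the coordinates of $\chi$, so they are bounded in terms of $\chi$. By (i), there is a constant $C$ such that no such subquotient contains $S_{(k^d,\mu)}R$ with $k>C$.

Any nonzero submodule of $\cF_*$ restricts to $\cF^\circ$, so the quotient by it is supported outside $Y^\circ$. The submodule must therefore contain all the isotypic components of types $(k^d,\mu)$ with $k>C$. These are nonzero for large $k$. Hence $\cF_*$ has a unique simple submodule $\cF$, and (ii) holds for it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
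Let $M$ be simple, tame and of finite type. For large $R$, write $M=\Theta(\cF)$ with $\cF$ simple. Since $M$ generates $\cF\otimes\Delta(W)$, the action of $\fk_0$ on $\cF$ is locally finite. By Theorem \ref{dual}(a) and Lemma \ref{fin}, $\cF$ is isotropic. Lemma \ref{strata} attaches to it a triple $(d,\cN,\mu)$. As $M\neq0$, property (i) shows that $\mu$ is a partition. By (ii) the triple is admissible.

Conversely, given an admissible parameter, take $\dim R\ge d+\ell(\mu)$ and the corresponding $\cF$. Then $\Theta(\cF)$ is nonzero by (ii), simple by Theorem \ref{dual}(b), and of finite type by Lemma \ref{fin}.

Statement (a) and the first half of (b) follow from Theorem \ref{dual}(a) and Lemma \ref{strata}. The socle of the $\fc$-module $\Delta(W)$ is $\bigoplus S_\nu R^*\otimes T_\nu(W)$, and $Q$ acts trivially on it. Hence
$$\Hom_\fc(T_\nu(W),M)=\Hom_{GL(R)}(S_\nu R,\cF^Q),$$
which gives the rest of (b). Statement (c) follows from Lemma \ref{nil}, because $\fg[M]$ is a $\fc$-submodule of $\fg$ containing $\fc$.

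It remains to show that the triple does not depend on $R$. The theorem will follow, since one large $R$ serves for any two given modules. By (a) and (b), $d$ is the largest index for which $\nu_d$ is unbounded on the subquotients $T_\nu(W)$, and $\mu$ is the largest $\nu^{>d}$.

To recover $\cN$, choose independent vectors $e_1,e_2,\dots$ spanning an isotropic subspace $W'\subset W$; in the linear case take one sequence in each degree. Identify $\Hom_\fc(T_\nu(W),M)$ with the space $M_\nu\subset M$ of images of the highest vector of $S_\nu W'$. Then $M_\nu\subset\cF\otimes S(\Hom(R,W'))$. On this space $v\wedge e_i$, for $v\in V_0$, acts as $\pm\sum_lx_{v,a_l}\partial_{e_i,b_l}$.

Consequently $\det(v_j\wedge e_i)_{i,j\le d}$ maps $M_{(k^d,\mu)}$ to $M_{((k+1)^d,\mu)}$. Restricting to $F_d$, we see that it becomes multiplication by the Pl\"ucker coordinate $v_1\wedge\dots\wedge v_d$, up to a nonzero scalar. So $M$ determines the graded module $\bigoplus_{k\gg0}\cN_0[k]$ over the homogeneous coordinate ring, and hence the equivariant sheaf $\cN_0$ with its $\fg_0$-action. The vector fields from $\fg_0$ span the tangent spaces to the variety of isotropic frames. They therefore determine the $\cD$-module structure on $\cN_0$, and (D1) recovers $\cN$.
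\end{proof}

\section{The symmetric case}

In this section $V_0\neq0$ and $\fk_0=\fg_0$, so that $\fk$ is symmetric. Let $G_0$ be the connected classical group with Lie algebra $\fg_0$.

Let $X\subset V_0$ be an isotropic subspace of dimension $d$. Choose $h\in\fg_0$ acting by $1$ on $X$, by $-1$ on a dual isotropic subspace, and by $0$ on the orthogonal complement of both. The stabilizer $\fp\subset\fg$ of $X$ is the parabolic subalgebra defined by $h$. Its reductive part is $\fm=gl(X)\oplus\fg(X^\perp/X)$. Put $\fp_0=\fp\cap\fk_0$ and $\fm_0=\fm\cap\fk_0$.

Let $E_\lambda$ be a simple finite dimensional $gl(X)$-module whose weights, extended by zero, are integral for $[\fk_0,\fk_0]$. For a partition $\mu$, the module of \cite{PZ1} is
$$A(\fp,E)=R^s\Gamma_{\fk_0,\fm_0}(\ind_\fp^\fg E),\qquad E=E_\lambda\boxtimes T_\mu(X^\perp/X).$$
Here $\Gamma_{\fk_0,\fm_0}$ is the functor of $\fk_0$-finite vectors and $s=\frac12\dim\fk_0/\fm_0$. We consider the triples $(X,\lambda,\mu)$ up to $G_0$-conjugacy.

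\begin{theo}\label{sym}
(a) Every simple tame $(\fg,\fk)$-module has finite type.

(b) These modules are in bijection with the triples $(X,\lambda,\mu)$. We denote them by $M(X,\lambda,\mu)$.

(c) The module $A(\fp,E)$ has finite length and contains $M(X,\lambda,\mu)$ exactly once. Any other composition factor $M(X',\lambda',\mu')$ has $\dim X'\le d$, and $\mu'\subsetneq\mu$ if $\dim X'=d$.

(d) The module $M(X,\lambda,\mu)$ is strict if and only if the $G_0$-conjugates of $X$ span $V_0$.

(e) Suppose $M(X,\lambda,\mu)$ is unitarizable for one of the standard real forms of $\fg$ in which $\fk$ is compact. Then $\sQ(X)=0$. In particular, in the orthogonal and linear cases it is not strict.
\end{theo}

\begin{proof}
(a), (b) Let $M=\Theta(\cF)$ be a simple tame $(\fg,\fk)$-module, with $\cF$ simple. Then $\cF$ is finitely generated over $\cW_0$ and is a sum of simple finite dimensional $\fk_0$-modules. Let $D$ be a nonzero $\fk_0$-isotypic component. It is $P$-stable. By Hilbert's theorem it is finitely generated over the invariants of the isometry group of $V_0$, hence over $U(\fg')$. Lemma \ref{cass} of the Appendix gives $\gamma(\fq)D\neq D$. So the submodule $\gamma(\fq)\cF$ is proper, and $\cF$ is isotropic.

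Let $(d,\cN,\mu)$ be its triple. As before, $\mu$ is a partition. The action of $\fg_0$ on $\cN_0[k]$ is locally finite for large $k$. So $\cN_0$ descends to a union of homogeneous vector bundles on $I_d$. The $\cD$-module structure says exactly that the stabilizer in $\fg_0$ of a frame of $X$ acts on the fibre as it does on the fibre $\omega_X$ of the canonical bundle. Simplicity means that the sheaf lives on one orbit $O=G_0X$ and has a simple fibre. Thus the possible $\cN$ correspond bijectively to the pairs $(X,\lambda)$, the fibre being $E_\lambda\otimes\omega_X$.

The normal space to $I_d$ in $Gr_d$ at $X$ is $\sQ(X^*)$. For $k\gg0$, (D1) and Bott's theorem give $\cN[k]\simeq B_{X,\lambda}(k)$ as $\fk_0$-modules, where
\begin{equation}\label{B}
B_{X,\lambda}(k)=\bigoplus_{j\ge0}H^0\big(O,\;E_\lambda\otimes\omega_X\otimes(\det X^*)^k\otimes S^j\sQ(X^*)\big).
\end{equation}
Here $\fp_0$-modules stand for homogeneous bundles, and higher cohomology vanishes for all $j$ at once. On every constituent of the $j$-th summand, the lowest eigenvalue of $h$ is $c-2j$, with $c$ independent of $j$. So (\ref{B}) has finite multiplicities and all these parameters are admissible. Theorem \ref{main} gives (a) and (b).

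(c) Put $A=A(\fp,E)$. By Theorem \ref{dual}(c), $\ind_\fp^\fg E=\Theta(\cF')$ for some $R$, where $\cF'$ is a sum of simple finite dimensional $\fm_0$-modules. The $\fk$-module $R^s\Gamma_{\fk_0,\fm_0}(\cdot)$ is computed by a finite relative Lie algebra cohomology complex \cite[Proposition 2.5]{PZ1}, which commutes with the exact functor $\Theta$. Hence $A\simeq\Theta(\cF'')$ as a $\fk$-module, where $\cF''=R^s\Gamma_{\fk_0,\fm_0}(\cF')$ is regarded only as a $\fk_0\times P$-module. For the same reason, for large $N$,
$$A^{\fc_N}=A_N:=R^s\Gamma_{\fk_0,\fm_0}\big(\ind_{\fp\cap\fg_N}^{\fg_N}E^{\fc_N}\big).$$

Apply Theorem \ref{dual}(b) with $V_0=0$. It shows that the $\fc$-submodules of $A$ come from $P$-submodules of $\cF''$. By (\ref{mult}), taking $\fc_N$-invariants is then exact and faithful on subquotients of $A$. Now $A_N$ is cohomologically induced from a finite dimensional module for the symmetric pair $(\fg_N,\fk_N)$. So it has finite length, see \cite[Ch.~V]{KV} and the proof of \cite[Theorem 5.2(b)]{PZ1}. Therefore $A$ has finite length.

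The induced module defining $A_N$ has a $\fk_N$-filtration with quotients $\ind_{\fp_0}^{\fk_0}(S^t\Hom(X,W_N)\otimes E^{\fc_N})$. For a finite dimensional $\fm_0$-module $Z$, the Bott--Borel--Weil theorem \cite{EW} gives
$$R^{s+i}\Gamma_{\fk_0,\fm_0}(\ind_{\fp_0}^{\fk_0}Z)\simeq H^i(O,Z\otimes\omega_X)\qquad(i\in\ZZ).$$
By Lemma \ref{branch} and Theorem \ref{dual}(a), every subquotient $T_\nu(W)$ of $A$ has $\nu^{>d}\subset\mu$. Moreover, for $k\gg0$ the multiplicity space of $T_{(k^d,\mu)}(W)$ in $A$ is $B_{X,\lambda}(k)$.

So every composition factor has $\dim X'\le d$, and $\mu'\subset\mu$ in case of equality. For large $k$, only the factors with $\dim X'=d$ and $\mu'=\mu$ contain $T_{(k^d,\mu)}(W)$. Thus $B_{X,\lambda}(k)$ is the sum of their modules $B_{X',\lambda'}(k)$.

A constituent of (\ref{B}) is determined by its lowest $h$-eigenspace, a simple $gl(X)$-module. Non-conjugate $X'$ and $X$ of equal dimension arise only as the two families of maximal isotropic subspaces in the even orthogonal case. They give disjoint sets of constituents for large $k$, so $X'$ is conjugate to $X$ for each of these factors. The term $j=0$ of (\ref{B}) is simple, has the largest lowest eigenvalue, and determines $\lambda$. Hence one factor has $\lambda'=\lambda$, and it accounts for the whole sum.

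(d) If $X=0$, the module is the integrable module $T_\mu(V)$. If $X\ne0$, the orthogonal complement of the span of the conjugates of $X$ is zero or isotropic. Apply Theorem \ref{main}(c).

(e) Let $M=M(X,\lambda,\mu)$ be unitarizable, and fix $\nu=(k^d,\mu)$ with $k$ large. Let $\sigma$ be a constituent of $B_{X,\lambda}(k)$, and $\eta$ an eigenvalue of $h$ on $\sigma$. For each large $N$, choose a unit vector $u\in M^{\fc_N}$ of $\fk_N$-type $\sigma\boxtimes T_\nu(W_N)$ with $hu=\eta u$. The constants $C_i$ below do not depend on $\sigma$ or $N$.

Let $y_{j,a}$ be an orthonormal basis of the real form of $V_0\wedge L_j$, chosen in the same way for every $j$. Modulo $\fg(L_j)$, the element $h$ is a fixed combination of the brackets $[y_{j,a},y_{j,a'}]$. The action of $\fg(L_j)$ on $T_\nu(W_N)$ is bounded in terms of $\nu$. Hence
$$|\eta|\le C_1\sum_a\|y_{j,a}u\|^2+C_2\qquad(1\le j\le N).$$
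Up to sign, $\sum_{j,a}\|y_{j,a}u\|^2$ is the difference of the eigenvalues on $u$ of the Casimir operators of $\fg_N$ and $\fk_N$, taken for the trace form of $V$. The first is an affine function of $N$, since $M^{\fc_N}$ is a subquotient of $A_N$. The second is an affine function of $N$ whose slope depends only on $\nu$. So the sum is at most $C_3N+C(\sigma)$.

Averaging over $j$ and letting $N\to\infty$, we get $|\eta|\le C_1C_3+C_2$. If $\sQ(X)\neq0$, the eigenvalues of $h$ on (\ref{B}) are unbounded, a contradiction. Finally, $\sQ(X)=0$ means $X=0$ in the orthogonal case, and $X^+=0$ or $X^-=0$ in the linear case. By (d) the module is then not strict.
\end{proof}

{\bf Examples.} In the orthogonal case with $\dim V_0=1$ we must have $X=0$. So the only simple tame $(so(1+\infty),so(\infty))$-modules are the tensor modules $T_\mu(V)$.

In the symplectic case, $\sQ(X)=0$ allows $d=1$. Take $\dim R=1$, and let $\cF$ be $\CC[V_0]$ twisted by a character of $GL(R)$. Then $\Theta(\cF)$ is a $GL(R)$-weight space of the oscillator module $\CC[V_0]\otimes\Delta(W)$, which is unitary for $u(2p,\infty)\supset sp(p,\infty)$, where $2p=\dim V_0$. Hence the strict modules $M(X,\lambda,\emptyset)$ with $d=1$ are unitarizable.

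\section{The case $\fg=gl(\infty)$}

We now work in the linear case, with $\fk_0$ arbitrary. Put $\fs=[\fk_0,\fk_0]$.

\begin{theo}\label{strict}
A strict simple tame $(\fg,\fk)$-module of finite type exists if and only if $C_{\fg_0}(\fk_0)\subset\fk_0$ and $\fs$ kills no nonzero vector of $V_0$.
\end{theo}

For $gl(n)$ the first condition alone is the criterion of \cite{PSZ}. The second condition excludes, for example, the subalgebra $gl(1)\oplus gl(\infty)$.

\begin{proof}
Let $M=\Theta(\cF)$ be such a module. By Lemma \ref{fin}, every element of $\cW_0$ which commutes with $\fk_0$ and $GL(R)$ acts locally finitely on $\cF$. Hence $C_{\fg_0}(\fk_0)\subset\fg[M]$, which gives the first condition.

Suppose $\fs$ kills a nonzero vector of $V_0$. Then there is a $\fk_0$-stable nondegenerate plane $L=\CC v\oplus\CC v'\subset V_0$, with $v\in V^+$ and $v'\in V^-$. The Euler operator of $\Hom(R,L)$ is locally finite on $\cF$. For this operator, $q_L$ is the component of highest degree of the locally nilpotent operator $q_{V_0}$. So all the products $x_{v,a}x_{v',a'}$ are locally nilpotent. The support of $\cF$ is irreducible, so either all $x_{v,a}$ or all $x_{v',a'}$ vanish on it. By Lemma \ref{nil}, $M$ is not strict.

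Conversely, assume both conditions and $V_0\neq 0$. Write $V_0^+=\bigoplus_iU_i\otimes\CC^{m_i}$, where the $U_i$ are distinct nontrivial simple $\fs$-modules. Then $C_{\fg_0}(\fs)=\bigoplus gl(m_i)$, and the center of $\fk_0$ is its diagonal subalgebra for suitable bases.

Choose a generic rational dominant element $h$ of a Cartan subalgebra of $\fs$. Let $z\in\fk_0$ act on the summands $U_i\otimes\CC^{m_i}$ by distinct small rational scalars, and put $h'=h+z$. Let $X\subset V_0$ be the sum of the positive eigenspaces of $h$. It is isotropic, and its $\fs$-translates span $V_0$. Put $d=\dim X$.

The eigenspaces of $h'$, in decreasing order, define a flag in $X$. One of its steps is $u_i\otimes\CC^{m_i}$, where $u_i$ is the highest vector of $U_i$. Refine each such step by the line through $u_i\otimes(1,\dots,1)$. Let $\mathcal B$ be the variety of isotropic flags of this type, $\pi:\mathcal B\to I_d$ the projection, and $\fb\subset\fg_0$ the stabilizer of our flag.

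The orbit of the flag under the group of $\fs+C_{\fg_0}(\fs)$ is the closed subvariety
$$\bar O\simeq(\text{flag variety of }\fs)\times\prod_i\mathbb P^{m_i-1}.$$
The orbit $O\subset\bar O$ under the group of $\fk_0$ is the set where all homogeneous coordinates $t_{il}$ are nonzero. The element $h'$ fixes the flag. Its eigenvalues on the normal space to $\bar O$, and on $\sQ(X^*)$, are negative.

Choose $\alpha_{il}\in\CC$ with $\sum_l\alpha_{il}=0$, and with $\alpha_{il}\notin\ZZ$ whenever $m_i>1$. Let $\mathcal L$ be the minimal extension to $\mathcal B$ of the rank one local system $\prod t_{il}^{\alpha_{il}}$ on $O$, twisted by a sufficiently ample line bundle. Apply the Beilinson--Bernstein theorem \cite{BB1} along the fibres of $\pi$. It shows that $\pi_*\mathcal L$ is simple over the sheaf of $GL_d$-invariant differential operators on isotropic frames. So it defines a parameter $(d,\cN,\emptyset)$ with
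$$\cN_0[k]=\Gamma(\mathcal B,\mathcal L\otimes\pi^*\cO(k)).$$

By (D1), $\cN[k]$ has a filtration whose quotients embed in the sections of homogeneous bundles on $O$. Their fibres are $S^j(N_{\bar O})\otimes S^{j'}\sQ(X^*)$, twisted by one character. The eigenvalues of $h'$ on these fibres tend to $-\infty$. By Frobenius reciprocity the parameter is admissible.

Let $M=M(d,\cN,\emptyset)$. Theorem \ref{main}(c) gives $V_1=0$. It remains to compute $\mathfrak l=\fg[M]\cap\fg_0$. By Theorem \ref{main}(b), any $\xi\in\mathfrak l$ is locally finite on $\cN_0[k]$ for large $k$. A nonzero section generates the simple twisted $\cD$-module $\mathcal L\otimes\pi^*\cO(k)$ and is killed by a polynomial in $\xi$. So the symbol of $\xi$ vanishes on the characteristic variety. This variety contains the conormal bundle of $\bar O$. Since the monodromies are nontrivial, it also contains those of the divisors $t_{il}=0$ in $\bar O$. Thus $\xi$ is tangent to all these subvarieties.

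Tangency to $\bar O$ gives $\mathfrak l\subset\fb+\fs+C_{\fg_0}(\fs)$. Then $h$ has no negative eigenvalue on the $\fs$-module $\mathfrak l/\fs$, so $\mathfrak l\subset\fs+C_{\fg_0}(\fs)$. Tangency to the divisors forces the component in $\bigoplus gl(m_i)$ to be diagonal. Hence $\mathfrak l=\fk_0$, and $M$ is strict.
\end{proof}

\section{Appendix: Coinvariants of equivariant modules}

The following lemma, used in Section 4, resembles Casselman's theorem that a Harish-Chandra module has nonzero coinvariants under a maximal nilpotent subalgebra. We keep the notation $G'$, $P$, $\fq$, $\gamma$ of Section 2.

\begin{lemma}\label{cass}
Let $D\neq0$ be a finitely generated $P$-equivariant $U(\fg')$-module. Then $\gamma(\fq)D\ne D$.
\end{lemma}

\begin{proof}
Passing to a quotient, we may assume that $D$ is simple, and we must show that $\gamma(\fq)=0$. As $P$ is connected, the center of $U(\fg')$ acts on $D$ by a character. Localize $D$ on the flag variety of $\fg'$ with a dominant twist. By \cite{BB1} we get a nonzero coherent equivariant twisted $\cD$-module. Let $\cG$ be a simple quotient of it. Then $D$ embeds in the sections of $\cG$, compatibly with $\gamma$.

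The group $P$ has finitely many orbits on the flag variety. Let $O$ be an orbit which is open in the support of $\cG$. By the Bruhat decomposition it contains a point $y$ fixed by a maximal torus of $GL(R)$. By (D1) and (D2), $\cG$ gives a module at $y$ which is simple under the joint action of $\gamma(\operatorname{Lie}P)$ and the stabilizer $P_y$.

The scalar matrices in $GL(R)$ lie in $P_y$ and grade this module. Neither $\gamma(\operatorname{Lie}P)$ nor $P_y$ lowers degrees, so by simplicity only one degree occurs. Since $\gamma(\fq)$ raises degrees by $2$, it acts by zero. Thus the submodule $\gamma(\fq)\cG$ vanishes near $O$. It is therefore proper, and so it is zero.
\end{proof}

\end{document}
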